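\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Genuine supercuspidal mod $p$ representations]{Existence of irreducible admissible genuine supercuspidal mod $p$ representations of $p$-adic covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmI}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\cO}{\mathcal{O}}
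\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\begin{abstract}
We prove that every finite topological central extension of a connected reductive group over a $p$-adic field has an irreducible, admissible, genuine, supercuspidal mod $p$ representation. There is no restriction on $p$, on the group, or on the degree of the cover. A cover of degree greater than two need not split over any lattice, so the construction known for linear groups does not apply. We find the representations in the completed cohomology of metaplectic groups over CM fields. The main steps are a construction of genuine cohomological cusp forms by Poincar\'e series, and a vanishing theorem for a mod $p$ analogue of the Aubert complex.
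\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Abe, Henniart, Herzig, and Vign\'eras \cite{AHHV} classified the irreducible admissible mod $p$ representations of a $p$-adic reductive group in terms of supercuspidal representations of its Levi subgroups. The corresponding program for covering groups was begun by Peskin \cite{Pes} for the double cover of $SL_2(F)$, and continued by Kozio\l\ and Peskin \cite{KP} for the double cover of $Sp_{2r}(F)$. Such a classification does not say that supercuspidal representations exist, and \cite{Pes} explicitly leaves this open even for $\widetilde{SL}_2(F)$. Witthaus \cite{Wit} has since determined them for the double cover of $GL_2(\QQ_p)$.

For linear groups, existence is a theorem of Herzig, Kozio\l, and Vign\'eras \cite{HKV}. In rank one they use the tree, following Pa\v{s}k\=unas \cite{Pas}. In higher rank their source of admissible representations is the space of functions on $\Gamma\backslash G$, for a cocompact lattice $\Gamma$. To obtain genuine representations in this way, one needs the cover to split over $\Gamma$. By an argument going back to Deligne \cite{De78}, the congruence subgroup property forbids this when the degree exceeds two. For example, the $n$-fold metaplectic cover of $Sp_{2r}(F)$, with $n \geq 3$ and $r \geq 2$, splits over no lattice. (See \cite{PRap} for the relevant results; we mention this only as motivation.)

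Covers of higher degree do globalize over totally imaginary fields, and Hill and Loeffler \cite{HL} have shown that their completed cohomology is admissible. But the groups at infinity are then complex and have no discrete series, so limit multiplicity formulas produce no cohomology. Nor can one recognize supercuspidal constituents through Galois representations, which are not available in this generality. The goal of this paper is to overcome these two difficulties.

\subsection{Main Results}
Let $F$ be a finite extension of $\QQ_p$, let $\bG$ be a connected reductive $F$-group, and put $G=\bG(F)$. A \textit{cover} of $G$ is a topological central extension
$$1 \to \mu \to \Gt \to G \to 1$$
with $\mu$ finite. Let $E$ be a field of characteristic $p$ and let $\epsilon:\mu \to E^\times$ be a character. A representation of $\Gt$ is \textit{$\epsilon$-genuine} if $\mu$ acts by $\epsilon$. An irreducible admissible representation is \textit{supercuspidal} if it is not a subquotient of the parabolic induction of any admissible representation of a proper Levi subgroup. We do not require the inducing representation to be irreducible, so this implies supercuspidality in the usual sense.

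\begin{thmI}[Theorem \ref{thm:main}]
For every $\Gt$, $E$, and $\epsilon$ as above, there exists an irreducible, admissible, $\epsilon$-genuine, supercuspidal $E$-representation of $\Gt$.
\end{thmI}

In particular the supersingular class in Peskin's classification is nonempty for every $F$. Likewise, over a $p$-adic field every standard parabolic subgroup occurs in a supersingular triple of \cite{KP}.

The theorem reduces to the case of a \textit{basic cover}, meaning the universal cover of degree prime to $p$ of an isotropic, simply connected, absolutely almost simple group. There it follows from a local result and a global one. The local result detects supercuspidal constituents mod $p$ by information in characteristic zero. A \textit{cuspidal lattice} $\cV$ for a compact open subgroup $\cK$ is a lattice in an algebraic representation, twisted by a character of $\cK$ which is nontrivial on every unipotent radical (\S\ref{subsec:types}).

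\begin{thmI}[Theorem \ref{thm:local}]
Let $\Gt$ be a basic cover of $G \not\cong SL_2(\QQ_p)$. Let $X$ be a bounded below complex of smooth $p$-power torsion representations with admissible cohomology, on which the prime-to-$p$ part of the center acts by a nontrivial character. If $H^i(\cK, X\otimes\cV)$ is infinite for some $i$ and some cuspidal lattice $\cV$, then the cohomology of $X$ has a supercuspidal subquotient.
\end{thmI}

The global result supplies such complexes. Let $K/K^+$ be a CM extension, and let $\bH$ be a simply connected semisimple $K^+$-group which is split at all real places.

\begin{thmI}[Theorem \ref{thm:cusp}]
There is an algebraic representation $V$ of $\mathrm{Res}_{K/\QQ}\bH_K$ with the following property. Let $\Gamma\subset\bH(K)$ be arithmetic, and let $\Gamma_r$ be its subgroup of level $\ell^r$, for a prime $\ell$. Let $\theta$ be a character of $\Gamma$ of finite order. Suppose that $\theta$ is trivial on $\Gamma\cap\bH(K^+)$, and nontrivial on $\Gamma_r\cap\mathbf N(K)$ for every $r$ and the unipotent radical $\mathbf N$ of every proper parabolic $K$-subgroup. Then for large $r$ the cuspidal cohomology of $\Gamma_r$ with coefficients in $V\otimes\theta$ is nonzero.
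\end{thmI}

The character $\theta$ need not be a congruence character. Complex conjugation inverts roots of unity, and this forces the Kubota symbol to be trivial on a congruence subgroup of $\bH(K^+)$ (Lemma \ref{lem:kubota}). The theorem therefore produces genuine cohomological cusp forms.

\subsection{Plan of the paper}
After the preliminaries of \S\ref{sec:prelim}, we develop the following points.

\begin{enumerate}
\item \textit{A criterion for supercuspidality} (\S\ref{sec:criterion}). For linear groups a criterion of this kind is deduced from the classification in \cite{AHV}. We argue directly with Bruhat cells, and need no classification for covers.

\item \textit{Ordinary parts} (\S\ref{sec:ord}). This section adapts results of Emerton \cite{Em}, Vign\'eras \cite{Vig}, and Hoff, Meier, and Spie{\ss} \cite{HMS}. We include proofs because we need the statements for covers and at the level of complexes.

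\item \textit{An Aubert complex} (\S\ref{sec:aubert}). We build a complex from the counits of parabolic induction, modelled on the one used for complex representations \cite{Aub}, \cite{BBK}. Its Bruhat filtration, of the kind studied mod $p$ by Hauseux \cite{Hau} and Heyer \cite{Hey}, cancels except on the closed cell. That cell raises cohomological degrees unless $G=SL_2(\QQ_p)$.

\item \textit{Poincar\'e series and completed cohomology} (\S\S\ref{sec:cusp}--\ref{sec:completed}). We average a Flensted-Jensen function \cite{FJ} on $\bH(\RR)\backslash\bH(\CC)$ over $\Gamma$. The idea of obtaining cohomology from such averages is due to Tong and Wang \cite{TW}.
\end{enumerate}

The existence theorem is proved in \S\ref{sec:proof}. Covers of $SL_2(\QQ_p)$ are treated there by the method of \cite{Pas}. The theorem of \cite{HKV} is used for those simple factors on which the required central character is trivial; we do not reprove it.

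\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic definitions}

\subsubsection{The reductive group}
We identify algebraic subgroups of $\bG$ with their $F$-points, and $\dim$ denotes dimension over $\QQ_p$. Fix a maximal split torus $S$ with Weyl group $W$, and a minimal parabolic $B\supset S$ with unipotent radical $U$. Let $\Delta$ be the set of simple roots and $U_\gamma$ the root group of a root $\gamma$. A cocharacter $\lambda\in X_*(S)$ defines opposite parabolic subgroups $P_\lambda=M_\lambda N_\lambda$ and $\Pb_\lambda=M_\lambda\Nb_\lambda$, the roots of $N_\lambda$ being those positive on $\lambda$.

For $\alpha\in\Delta$ fix $\lambda_\alpha\in X_*(S)$ which is positive on $\alpha$ and zero on the other simple roots. For $I\subset\Delta$ put $\lambda_I=\sum_{\alpha\in I}\lambda_\alpha$ and $P_I=M_IN_I=P_{\lambda_I}$. Thus $I$ is the set of simple roots in $N_I$, and $P_\emptyset=G$.

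Choose representatives of $W$ in a special maximal compact subgroup. Fix a $\ZZ_p$-lattice $\fL\subset\Lie G$ which is stable under them and is the sum of its intersections with the weight spaces of $S$. After scaling, $[\fL,\fL]\subset p^2\fL$ and the groups $G(r)=\exp(p^r\fL)$, $r\geq0$, are uniform and normal in $G(0)$. Put $H(r)=H\cap G(r)$ for a subgroup $H$. For every $\lambda$ we have the Iwahori decomposition $G(r)=N_\lambda(r)M_\lambda(r)\Nb_\lambda(r)$.

\subsubsection{Splittings and preferred lifts}
Dividing by $\ker\epsilon$, we assume throughout that $\mu$ is cyclic of order $n$ prime to $p$. Write $\widetilde H$ for the preimage of $H\subset G$. Every pro-$p$ subgroup of $G$ lifts uniquely to $\Gt$. Hence so does every increasing union of such subgroups, for instance a unipotent radical. We identify these groups with their lifts.

For $\lambda\in X_*(S)$ let $z_\lambda\in\Gt$ be the $n$-th power of any lift of $\lambda(p)$. Then $z_\lambda$ is central in $\Mt_\lambda$, and $wz_\lambda w^{-1}=z_{w\lambda}$. In particular the $z_\lambda$ commute with each other. Put $z_\alpha=z_{\lambda_\alpha}$.

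\subsubsection{Conventions on representations}
Let $L$ be a finite extension of $\QQ_p$, enlarged when necessary, with ring of integers $\cO$, uniformizer $\varpi$, and residue field $k$. Unless noted otherwise, representations of $p$-adic groups are smooth, on $E$-vector spaces or on torsion $\cO$-modules. All complexes are bounded below. We write $\ind$ for compact induction from a closed subgroup, which is exact. We write $\Ind_{\Pb}\sigma$ for unnormalized induction from the preimage of $\Pb$. Groups act on functions by right translation.

A torsion representation $\pi$ is admissible if $\pi^{\cK}[\varpi]$ is finite for all open subgroups $\cK$. We use the following standard consequences of the fact that $\cO[[\cK]]$ is noetherian for compact $\cK$ \cite{Laz}. Admissibility passes to subquotients and extensions. A complex $Y$ has admissible cohomology if and only if all $H^i(\cK,Y)$ are cofinitely generated over $\cO$, for one (equivalently, every) open pro-$p$ subgroup $\cK$. Also, over $\cO$ or $E$, every nonzero admissible representation has an irreducible subrepresentation.

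\subsection{Basic covers}\label{subsec:basic}
A simply connected, absolutely almost simple group over a field has a canonical central extension by $\mathbf K_2$, compatible with extension of the field \cite{BD}. Suppose that $\bG$ is such a group and is $F$-isotropic. Pushing out by the Hilbert symbol gives Deligne's extension of $G$ by the group of roots of unity of $F$ (\cite{De96}, \cite[\S\S9--10]{BD}). This is the universal topological central extension of $G$ \cite{PRag}, \cite{Pra}.

The \textit{basic cover} of $G$ is the quotient of this extension by the $p$-part of its kernel. It is perfect, and it maps continuously over $G$ to every cover of degree prime to $p$. Its center $Z$ is the preimage of the center of $G$. We write $Z'$ for the prime-to-$p$ part of $Z$, so $\mu\subset Z'$. Since $G$ is simple modulo its center \cite[\S7.2]{PlR}, a normal subgroup of the basic cover which contains a root group is the whole group.

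\subsection{Traces}
Let $R$ be a group which is the union of an increasing sequence of compact open subgroups. For a representation $V$ of $R$ put
$$V^{(R)}=\varinjlim_X V^X,$$
where $X$ runs over compact open subgroups, and for $X'\subset X$ the transition map is the trace $v\mapsto\sum_{x\in X/X'}xv$. This functor is left exact. Its derived functors are
$$\cH^i(R,V)=\varinjlim_X H^i(X,V),$$
the limit being taken under corestriction. Call $V$ \textit{acyclic} if it has no higher cohomology for any compact open subgroup, and hence for any compact subgroup. Complexes of acyclic representations compute $\cH^i$. For a complex $Y$ put
$$a(R,Y)=\inf\{i:\cH^i(R,Y)\neq0\}\in\ZZ\cup\{\infty\}.$$

Suppose that an element $z$ acts compatibly on $R$ and $V$, with $zXz^{-1}\subset X$. It defines a Hecke operator $T_z=\sum_{x\in X/zXz^{-1}}xz$ on $V^X$, and $T_{zz'}=T_zT_{z'}$. If the groups $z^{-j}Xz^j$ exhaust $R$, then translation by the $z^j$ gives
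\begin{equation}\label{eqn:localize}
V^{(R)}\cong V^X[T_z^{-1}].
\end{equation}

\begin{lem}\label{lem:traces}
Let $R'$ be a closed subgroup of $R$.
\begin{enumerate}
\item Suppose that $R'$ is normal. If $V$ is acyclic, then $V^{(R')}$ is an acyclic representation of $R/R'$. For any $V$ we have $(V^{(R')})^{(R/R')}=V^{(R)}$. Hence $a(R,Y)\geq a(R',Y)$, with equality if $R/R'$ is pro-$p$.
\item For a complex $Y$ of representations of $R'$, we have $a(R,\ind_{R'}^RY)=a(R',Y)$.
\item Let $P=MN$ be parabolic, and let $H\subset P$ and $N'\subset H\cap N$ be algebraic subgroups. Then $a(N,\ind_{\widetilde H}^{\widetilde P}Y)\geq a(N',Y)$.
\item If $N=N_I$ acts trivially on $Y$ and $H^i(Y)=0$ for $i<c$, then $a(N,Y)\geq c+\dim N$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:traces}]
Let $X_1\subset X_2\subset\cdots$ be compact open subgroups exhausting $R$, and put $X'_j=X_j\cap R'$.

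(1) For $j\geq i$, the group $X_iX'_j/X'_j$ is the image of $X_i$ in $R/R'$. Its invariants on $V^{X'_j}$ are $V^{X_iX'_j}$. If $V$ is acyclic, its higher cohomology on $V^{X'_j}$ vanishes by Hochschild--Serre. Now pass to the limit in $j$ and then in $i$. The last assertion holds because a pro-$p$ group has nonzero invariants in every nonzero representation.

(2) By Mackey's formula and Shapiro's lemma, $\ind_{R'}^R$ preserves acyclicity. Evaluation at $1$ identifies the $X_j$-fixed functions supported on $R'X_j$ with $V^{X'_j}$, compatibly with traces. The trace of any function to $X_j$ is supported on $R'X_j$ for large $j$. Hence $(\ind_{R'}^RV)^{(R)}=V^{(R')}$.

(3) Since $N'$ is subnormal in the unipotent group $H\cap N$, part (1) gives $a(H\cap N,Y)\geq a(N',Y)$. Let $R$ be the product of $N$ with an open pro-$p$ subgroup of $M$, so that $a(N,-)=a(R,-)$. The restriction of $\ind_{\widetilde H}^{\widetilde P}Y$ to $R$ is a direct sum of conjugates of $Y$ induced from groups $R\cap g^{-1}\widetilde Hg$. Each of these groups contains $g^{-1}(H\cap N)g$ as a normal subgroup. Apply (2) and (1).

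(4) By d\'evissage it suffices to show that $\cH^i(N,k)=0$ for $i<d=\dim N$. Take $X_j=z^{-j}N(0)z^j$ with $z=z_{\lambda_I}$. These groups are uniform, so $H^*(X_j,k)$ is the exterior algebra on the $d$-dimensional space $H^1(X_j,k)$ \cite{Laz}. As $X_j$ lies in the Frattini subgroup of $X_{j+1}$, restriction from $X_{j+1}$ to $X_j$ vanishes in positive degrees. For $x\in H^i(X_j,k)$ and $y\in H^{d-i}(X_{j+1},k)$ we get $\mathrm{cor}(x)\cup y=\mathrm{cor}(x\cup\mathrm{res}\,y)=0$. Therefore $\mathrm{cor}(x)=0$.
\end{proof}

We call a representation $\pi$ of $\Gt$ \textit{cuspidal} if $\pi^{(N)}=0$ for the unipotent radical $N$ of every proper parabolic subgroup. This property passes to subrepresentations and direct sums. By Lemma \ref{lem:traces} (1) it suffices to check it for the standard maximal parabolic subgroups.

\section{A criterion for supercuspidality}\label{sec:criterion}

\subsection{Bruhat cells}
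Let $\nu\in X_*(S)$ be dominant and noncentral. Let $\sigma$ be an admissible $E$-representation of $\Mt_\nu$, and put $\Pi=\Ind_{\Pb_\nu}\sigma$. The central element $z_\nu$ acts locally finitely on $\sigma$.

For $\lambda=w^{-1}\nu\in W\nu$ put $C(\lambda)=\Pb_\nu wB$ and $U^\lambda=U\cap N_\lambda$. The contribution of the cell $C(\lambda)$ to the Bruhat filtration of $\Pi$ is the $\Bt$-representation
$$\Pi(\lambda)=C_c^\infty(U^\lambda,E)\otimes\sigma,$$
compactly induced from the preimage of $B\cap\Pb_\lambda$. On it we have
$$z_\lambda(1_X\otimes x)=1_{z_\lambda Xz_\lambda^{-1}}\otimes z_\nu x.$$

\begin{lem}\label{lem:cells}
\begin{enumerate}
\item Every $\Bt$-subrepresentation of $\Pi(\lambda)$ is of the form $C_c^\infty(U^\lambda,E)\otimes\sigma_1$ for a subspace $\sigma_1\subset\sigma$.
\item Let $V\neq0$ be a $\Bt$-subquotient of $\Pi(\lambda)$ and let $\gamma$ be a positive root. The coinvariants $V_{U_\gamma}$ are zero if $\langle\gamma,\lambda\rangle>0$, and nonzero if $\langle\gamma,\lambda\rangle<0$.
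\item If $\lambda\neq\lambda'$, then $\Pi(\lambda)$ and $\Pi(\lambda')$ have no common nonzero subquotient.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
(1) Write $z=z_\lambda$. Given a subrepresentation $Y$, let $\sigma_1$ be the largest subspace with $C_c^\infty\otimes\sigma_1\subset Y$. Suppose that the image $Y'$ of $Y$ in $C_c^\infty\otimes(\sigma/\sigma_1)$ is nonzero. For large $j$, the elements of $Y'$ supported in $X=z^{-j}U^\lambda(0)z^j$ form a nonzero representation of the pro-$p$ group $X$. So $Y'$ contains some $1_X\otimes x\neq0$.

We have $T_z(1_X\otimes x)=1_X\otimes z_\nu x$. By local finiteness, $Y'$ therefore contains $1_X\otimes z_\nu^{-i}x$ for all $i\geq0$. Applying $z^i$, it contains $1_{z^iXz^{-i}}\otimes x$. The translates of these functions span $C_c^\infty\otimes x$, contradicting the choice of $\sigma_1$.

(2) By (1), $V=C_c^\infty(U^\lambda,E)\otimes\sigma'$ with $\sigma'\neq0$. If $\langle\gamma,\lambda\rangle>0$, then $U_\gamma$ acts freely on $U^\lambda$ by translation. Every vector is then a trace from a proper open subgroup of a compact open subgroup of $U_\gamma$, and so vanishes in $V_{U_\gamma}$. If $\langle\gamma,\lambda\rangle<0$, then $U_\gamma\subset\Nb_\lambda$, so evaluation at $1$ is a nonzero $U_\gamma$-invariant map.

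(3) Distinct elements of $W\nu$ do not lie in a common closed chamber. Hence some positive root takes values of strictly opposite signs on them, and (2) applies.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{prop:criterion}
Let $\pi$ be an irreducible admissible cuspidal $E$-representation of $\Gt$ on which no root group acts trivially. Then $\pi$ is supercuspidal.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Suppose that $\pi=\pi_2/\pi_1$ with $\pi_1\subset\pi_2\subset\Pi$, where $\Pi$ is as above. For an open union of cells $\Omega$, let $\pi(\Omega)\subset\pi$ be the image of the functions in $\pi_2$ supported in $\Omega$. Then $\pi(\Omega)$ is filtered by subquotients of the $\Pi(\lambda)$, one for each cell in $\Omega$. The quotient $\pi/\pi(\Omega)$ is filtered in the same way by the remaining cells.

Among the $\lambda$ for which $\pi$ and $\Pi(\lambda)$ have a common nonzero $\Bt$-subquotient, choose one with $\dim C(\lambda)$ maximal. Let $\Omega$ be the union of the cells whose closure contains $C(\lambda)$, and put $V=\pi(\Omega)$. By maximality $\pi(\Omega\setminus C(\lambda))=0$, so $V$ is a subquotient of $\Pi(\lambda)$. It is nonzero by Lemma \ref{lem:cells} (3). Thus
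$$V=C_c^\infty(U^\lambda,E)\otimes\sigma',\qquad\sigma'\neq0.$$

Let $Q=M_QN_Q$ be the standard parabolic whose Levi factor has simple roots $\Delta_Q=\{\alpha\in\Delta:\langle\alpha,\lambda\rangle\leq0\}$, and let $W_Q$ be the Weyl group of $M_Q$. We claim that $\Omega Q=\Omega$. Let $\Omega^c$ be the complement of $\Omega$. As $Q/B$ is compact, $\Omega^cQ$ is a closed union of cells. If it met $\Omega$ it would contain $C(\lambda)$, and then $\Omega^c$ would contain a cell $C(\lambda')$ with $\lambda'\in W_Q\lambda$. But $\lambda$ is antidominant for $M_Q$, so $C(\lambda)$ lies in the closure of every such cell. This proves the claim, and so $V$ is stable under $\widetilde Q$.

If $Q=G$, then $V=\pi$ and $U^\lambda=1$. The nontrivial group $\Nb_\lambda$ then acts trivially on $\pi$, contrary to hypothesis. So $Q\neq G$. We will contradict cuspidality by showing that $V^{(N_Q)}\neq0$.

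Let $\alpha\in\Delta\setminus\Delta_Q$. By Lemma \ref{lem:cells} (2) we have $V_{U_\alpha}=0$, and hence $V_{U_{u\alpha}}=0$ for all $u\in W_Q$. The root $u\alpha$ is positive, so the same lemma gives $\langle u\alpha,\lambda\rangle\geq0$. Therefore the $M_Q$-dominant element of $W_Q\lambda$ is dominant. Since $W_Q$ permutes the roots of $N_Q$, every $u\lambda$ is nonnegative on these roots. The sum $\sum_{u\in W_Q}u\lambda$ is zero on $\Delta_Q$ and positive on $\Delta\setminus\Delta_Q$.

Put $z=\prod_{u\in W_Q}z_{u\lambda}$. The groups $X=z^{-j}N_Q(0)z^j$ exhaust $N_Q$ and are normalized by our representatives of $W_Q$. They satisfy $z_{u\lambda}Xz_{u\lambda}^{-1}\subset X$. Moreover $U^\lambda\subset N_Q$ and $X=(X\cap M_\lambda)(X\cap U^\lambda)$.

The subspace $V_1\subset V$ of functions supported in $X\cap U^\lambda$ is $X$-stable, and for large $j$ it contains any given finite set. Fix $j$ such that $\bigcap_{u\in W_Q}uV_1\neq0$, and take a nonzero $X$-fixed vector $v$ in this intersection. Each $u^{-1}v$ is of the form $1_{X\cap U^\lambda}\otimes x$, and $T_{z_\lambda}$ acts on such vectors through $x\mapsto z_\nu x$. So for each $u$, the vector $v$ is killed by a polynomial in $T_{z_{u\lambda}}$ with nonzero constant term. These operators commute, so their product $T_z$ is invertible on the finite-dimensional space which they generate from $v$. By (\ref{eqn:localize}), $V^{(N_Q)}\neq0$.
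\end{proof}

\section{Ordinary parts}\label{sec:ord}

\subsection{The right adjoint of parabolic induction}
For $J\subset\Delta$, let $\cC_J$ be the category of torsion $\cO$-representations of $\Mt_J$ in which every vector is fixed by a positive power of each $z_\alpha$, $\alpha\in J$. It is a Grothendieck category, and $\cC_\emptyset$ consists of all torsion representations of $\Gt$.

Let $J\subset J'$, and put $M=M_{J'}$, $N=N_{J'}\cap M_J$, and $\Pb=M\Nb=\Pb_{J'}\cap M_J$. Induction from $\Pb$ is an exact functor $\Ind_{J'}^J:\cC_{J'}\to\cC_J$. The functions supported in the big cell $\Pb N$ form the $\Mt N$-subrepresentation $C_c^\infty(N,\cO)\otimes\sigma$ of $\Ind_{J'}^J\sigma$. For $\pi\in\cC_J$, let $\Ord_{J'}\pi$ be the largest $\Mt$-submodule of $\Hom_N(C_c^\infty(N,\cO),\pi)$ which belongs to $\cC_{J'}$.

\begin{lem}\label{lem:adjoint}
The functor $\Ord_{J'}$ is right adjoint to $\Ind_{J'}^J$.
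\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:adjoint}]
We must show that every $\Mt N$-map $\varphi:C_c^\infty(N,\cO)\otimes\sigma\to\pi$ extends uniquely to an $\Mt_J$-map on $\Ind_{J'}^J\sigma$. Put $z=\prod_{\alpha\in J'}z_\alpha$.

Let $v\in\sigma^{M(r)}$ and $y=\varphi(1_{N(r)}\otimes v)$. For sufficiently divisible $m$ we have $z^mv=v$, and therefore
$$y=\sum_{x\in N(r)/z^mN(r)z^{-m}}xz^my.$$
Let $H$ be the group $N(r)M(r)\Nb(0)$. For large $m$, smoothness shows that $z^my$ is fixed by $H\cap z^mHz^{-m}=(z^mN(r)z^{-m})M(r)\Nb(0)$. The sum is the trace from this subgroup to $H$. Hence $y$ is fixed by $\Nb(0)$, as is $1_{N(r)}\otimes v$. The $N(0)$-translates of the functions $1_{N(r)}\otimes v$ span the functions supported in $\Pb N(0)$. By the Iwahori decomposition, $\varphi$ is $M_J(0)$-equivariant on that space.

Next suppose that $f$ and $gf$ are both supported in the big cell. We claim that $\varphi(gf)=g\varphi(f)$. By a partition of unity we may assume that $f$ is supported in a small neighborhood of a given point. Multiplying $g$ on both sides by elements of $N$, we may assume that this is the base point and that $g$ lies over $\Pb$. Write $g=m\bar nz^{-j}$ with $m\in\Mt$ and $\bar n\in\Nb(0)$. If the neighborhood is small enough, then $z^{-j}f$ is supported in $\Pb N(0)$, and the claim follows from the previous paragraph.

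The translates of the big cell cover the flag variety. By the claim and a partition of unity, $\sum g_if_i\mapsto\sum g_i\varphi(f_i)$ is well defined, and it is the unique extension.
\end{proof}

It follows that the functors $\Ord$ are transitive and preserve injective objects. For $\varphi\in\Ord_{J'}\pi$, the class of $\varphi(1_X)$ in $\pi^{(N)}$ does not depend on the compact open subgroup $X\subset N$. We obtain an $\Mt$-equivariant map
\begin{equation}\label{eqn:compare}
\Ord_{J'}\pi\longrightarrow\pi^{(N)}.
\end{equation}

\subsection{Derived ordinary parts}

\begin{prop}\label{prop:derived}
Let $\cI$ be a complex of injective objects of $\cC_\emptyset$ with admissible cohomology, and put $\sigma_J=\Ord_J\cI$.
\begin{enumerate}
\item Each $\sigma_J$ is a complex of acyclic representations with admissible cohomology.
\item If $J'=J\sqcup\{\alpha\}$ and $N=N_{J'}\cap M_J$, then $\sigma_{J'}\to\sigma_J^{(N)}$ is a quasi-isomorphism.
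\item $H^i(\sigma_J)\cong\cH^i(N_J,\cI)$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:derived}]
Let $\Lambda_l$ be the discrete central subgroup of $\Mt_J$ generated by the $z_\beta^l$, $\beta\in J$. If $V$ is injective in $\cC_J$, then $V^{\Lambda_l}$ is an injective representation of $\Mt_J/\Lambda_l$. Hence $V=\bigcup_lV^{\Lambda_l}$ is acyclic. This proves the first half of (1), and (3) follows from (2) by Lemma \ref{lem:traces} (1). By induction, it remains to prove (2) and admissibility for $\sigma_{J'}$, assuming admissibility for $\sigma_J$.

Write $z=z_\alpha$, and let $T=T_z$ act on $N(0)$-invariants. An $N$-map $\varphi:C_c^\infty(N,\cO)\to V$ amounts to the sequence $v_j=z^{-j}\varphi(1_{z^jN(0)z^{-j}})$ in $V^{N(0)}$, subject to $Tv_{j+1}=v_j$. The element $z$ acts on such sequences by $T$. Hence $\varphi\mapsto v_0$ identifies $\Ord_{J'}V$ with the vectors of $V^{N(0)}$ fixed by a positive power of $T$.

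For $s\geq r\geq0$ consider the group $H_{r,s}=N(0)M(r)\Nb(s)$. Put $s'=\max(r,s-1)$. Since $z\Nb(s)z^{-1}\supset\Nb(s')$, the trace argument in the proof of Lemma \ref{lem:adjoint} shows that
\begin{equation}\label{eqn:level}
T(V^{H_{r,s}})\subset V^{H_{r,s'}}.
\end{equation}

Let $V$ be injective and $m\geq1$. We claim that $T^m-1$ is surjective on $V^{N(0)}$. This space is the union of the spaces $\Hom(\mathcal P,V)$, where $\mathcal P=(\cO/\varpi^e)[\Mt_J/H_{r,r}\Lambda_l]$, and $T$ is induced by a Hecke endomorphism $t$ of $\mathcal P$. If $t^mf=f$, then $f$ is supported in $\mathrm{supp}(f)\,z^{mj}H_{r,r}$ for every $j\geq1$. The powers of $z$ leave every compact subset of $\Mt_J/\Lambda_l$, so $f=0$. Thus $t^m-1$ is injective, and the claim follows.

Let $\mathcal S\subset\cO[T]$ be the multiplicative set generated by the $T^m-1$. Since $k$ is finite, a torsion vector is killed by an element of $\mathcal S$ exactly when it is fixed by a positive power of $T$. After inverting $T$, the claim therefore gives an exact sequence of complexes
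$$0\to\sigma_{J'}\to\sigma_J^{N(0)}[T^{-1}]\to\mathcal S^{-1}\sigma_J^{N(0)}[T^{-1}]\to0.$$
The cohomology of $\sigma_J^{N(0)}$ is the direct limit of the cofinitely generated modules $H^i(H_{r,r},\sigma_J)$, on which $T$ acts. Each class is thus killed by some $T^c(T^m-1)$. So the last complex is exact, and (2) follows from (\ref{eqn:localize}).

Finally, (2) and (\ref{eqn:level}) give
$$H^i(M(0),\sigma_{J'})=\varinjlim_sH^i(H_{0,s},\sigma_J)[T^{-1}]=H^i(H_{0,0},\sigma_J)[T^{-1}].$$
As $T$ acts locally finitely, this is a quotient of $H^i(H_{0,0},\sigma_J)$. It is therefore cofinitely generated, and $\sigma_{J'}$ has admissible cohomology.
\end{proof}

Taking $H^0$ for an injective resolution, we obtain:

\begin{cor}\label{cor:ord}
If $\pi\in\cC_\emptyset$ is admissible and $\alpha\in\Delta$, then $\Ord_{\{\alpha\}}\pi$ is admissible, and (\ref{eqn:compare}) identifies it with $\pi^{(N_{\{\alpha\}})}$.
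\end{cor}

\section{An Aubert complex}\label{sec:aubert}

\subsection{Construction and vanishing range}
Let $\cI$ and $\sigma_J$ be as in Proposition \ref{prop:derived}, and put $\Pi_J=\Ind_{\Pb_J}\sigma_J$. For $J\subset J'$, inducing the counit $\Ind_{J'}^J\sigma_{J'}\to\sigma_J$ gives a map $\Pi_{J'}\to\Pi_J$. By transitivity of the adjunctions these maps form a commutative cube. Let $D\cI$ be the total complex, with the usual signs, of
$$\Pi_\Delta\to\cdots\to\bigoplus_{|J|=2}\Pi_J\to\bigoplus_{|J|=1}\Pi_J\to\Pi_\emptyset=\cI.$$
Thus $\cI$ is a subcomplex of $D\cI$, and the quotient is filtered by the complexes $\Pi_J[|J|]$ with $J\neq\emptyset$. In particular $D\cI$ has admissible cohomology. For any complex $X$ put
$$b(X)=\min_{I\neq\emptyset}\big(a(N_I,X)-|I|\big).$$

\begin{prop}\label{prop:aubert}
For every nonempty $I\subset\Delta$ we have $a(N_I,D\cI)\geq b(\cI)+\dim N_I$.
\end{prop}

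\begin{proof}[Proof of Proposition \ref{prop:aubert}]
For $\lambda\in W\lambda_I$, let $w_\lambda$ be the shortest element with $w_\lambda\lambda_I=\lambda$, and let $\ell(\lambda)$ be its length. Put $J(\lambda)=\{\alpha\in\Delta:\langle\alpha,\lambda\rangle<0\}$. The double cosets in $\Pb_J\backslash G/P_I$ are the sets $C_J(\lambda)=\Pb_Jw_\lambda P_I$ with $\lambda$ dominant for $M_J$, that is, with $J(\lambda)\subset J$. Such a $\lambda$ is the unique element of least length in its orbit under the Weyl group of $M_J$.

The union of the $C_J(\lambda)$ with $\ell(\lambda)\leq l$ is open. Let $F_l\Pi_J$ consist of the functions supported in it. The map $\Pi_{J'}\to\Pi_J$ sends $f$ to the function whose value at $g$ is the counit applied to $(m\mapsto f(mg))$, $m\in\Mt_J$. This function is supported in $\Pb_J\cdot\mathrm{supp}(f)$. So the $F_l$ define a finite $\widetilde P_I$-stable filtration of $D\cI$.

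Let $f\in F_l\Pi_{J'}$, and let $\lambda$ satisfy $\ell(\lambda)=l$ and $J(\lambda)\subset J$. For $g$ over $w_\lambda P_I$ and $m\in\Mt_J$, the element $mg$ lies over a cell $C_{J'}(\lambda')$ with $\lambda'$ conjugate to $\lambda$ under the Weyl group of $M_J$. If $\lambda'\neq\lambda$, then $\ell(\lambda')>l$ and $f(mg)=0$. Hence the function $m\mapsto f(mg)$ is supported over $(\Pb_{J'}\cap M_J)(P_\lambda\cap M_J)$, and it depends only on the restriction of $f$ to $C_{J'}(\lambda)$.

The associated graded complex is therefore a direct sum of complexes $D(\lambda)$, one for each $\lambda\in W\lambda_I$. After translation by $w_\lambda$, which replaces $N_I$ by $N_\lambda$, the complex $D(\lambda)$ is the total complex of the cube
$$\Pi_J(\lambda)=\ind_{\widetilde H_J}^{\widetilde P_\lambda}\sigma_J,\qquad H_J=\Pb_J\cap P_\lambda,\qquad J\supset J(\lambda),$$
with $\Pi_J(\lambda)$ shifted by $|J|$. It suffices to bound $a(N_\lambda,D(\lambda))$. There are two cases.

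\begin{enumerate}
\item \textit{Some $\alpha\in\Delta$ is positive on $\lambda$.} Let $J\supset J(\lambda)$ with $\alpha\notin J$, and put $J'=J\cup\{\alpha\}$ and $N'=N_{J'}\cap M_J$. As $\lambda$ is dominant for $M_J$ and positive on $\alpha$, we have $N'\subset N_\lambda$ and $P_\lambda\cap M_J\subset M_{J'}N'$. Hence $\ind_{\widetilde H_{J'}}^{\widetilde H_J}\sigma_{J'}=C_c^\infty(N',\cO)\otimes\sigma_{J'}$. The map $\Pi_{J'}(\lambda)\to\Pi_J(\lambda)$ is obtained by applying $\ind_{\widetilde H_J}^{\widetilde P_\lambda}$ to the evaluation map
$$C_c^\infty(N',\cO)\otimes\sigma_{J'}\longrightarrow\sigma_J.$$
Both sides consist of acyclic representations of $N'$. Applying $(-)^{(N')}$ gives the quasi-isomorphism of Proposition \ref{prop:derived} (2). So the cone $Y$ of the evaluation map has $a(N',Y)=\infty$. By Lemma \ref{lem:traces} (3), $a(N_\lambda,-)$ is infinite on the cone of $\Pi_{J'}(\lambda)\to\Pi_J(\lambda)$. Since $\alpha\notin J(\lambda)$, the complex $D(\lambda)$ is filtered by shifts of these cones. Thus $a(N_\lambda,D(\lambda))=\infty$.

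\item \textit{$\lambda$ is antidominant.} Then $J(\lambda)\neq\emptyset$ and $P_\lambda=\Pb_{J(\lambda)}$. For $J\supset J(\lambda)$ the normal subgroup $N_\lambda$ of $P_\lambda$ lies in $\Nb_J$, so it acts trivially on $\Pi_J(\lambda)$. By Proposition \ref{prop:derived} (3), $D(\lambda)$ has no cohomology in degrees less than $b(\cI)$. Lemma \ref{lem:traces} (4) gives the required bound. \qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor:gain}
If $\Gt$ is a basic cover of $G\not\cong SL_2(\QQ_p)$, then $b(D\cI)\geq b(\cI)+1$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:gain}]
We need $\dim N_I>|I|$ for $I\neq\emptyset$. If $|\Delta|\geq2$, then $N_I$ contains the root groups of the elements of $I$ and of the highest root, which is not simple. If $|\Delta|=1$ and $\dim N_\Delta=1$, then $F=\QQ_p$ and $\bG=SL_2$.
\end{proof}

\subsection{Cuspidal lattices}\label{subsec:types}
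For the rest of this section let $\Gt$ be a basic cover. Let $\cK=G(r)$. Call a smooth character $\tau:\cK\to\cO^\times$ \textit{cuspidal} if it is nontrivial on $\cK\cap N$ for the unipotent radical $N$ of every proper parabolic subgroup, standard or not. A \textit{cuspidal lattice} is a $\cK$-module $\cV=\cV_0\otimes\tau$, where $\tau$ is cuspidal and $\cV_0$ is a $\cK$-stable $\cO$-lattice in an algebraic $L$-representation of $\mathrm{Res}_{F/\QQ_p}\bG$. The use of an elliptic element in the next lemma follows \cite{BP}.

\begin{lem}\label{lem:types}
For every large $r$, after enlarging $L$, the group $G(r)$ has a cuspidal character.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:types}]
Let $\beta$ be the Killing form composed with $\mathrm{tr}_{F/\QQ_p}$, and let $\fL^*$ be the dual lattice of $\fL$. The group $\bG$ has an anisotropic maximal torus \cite[Theorem 6.21]{PlR}. A regular element $Y\in\fL^*$ of its Lie algebra lies in no proper parabolic subalgebra. The union of these subalgebras is closed, because flag varieties are compact. So it does not meet $Y+p^r\fL^*$ for large $r$.

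Let $\psi$ be a faithful character of $\QQ_p/\ZZ_p$. By the Campbell--Hausdorff formula, $\tau(\exp x)=\psi(p^{-2r}\beta(Y,x))$ is a character of $G(r)$. If it were trivial on $G(r)\cap N$ for a proper parabolic $P=MN$, then $\beta(Y,\fL\cap\Lie N)\subset p^r\ZZ_p$. This means that $Y\in\Lie P+p^r\fL^*$, which is false.
\end{proof}

\begin{lem}\label{lem:negligible}
Let $\cV$ be a cuspidal lattice, let $J\neq\emptyset$, and let $\sigma$ be an admissible torsion representation of $\Mt_J$. Then $H^i(\cK,\Ind_{\Pb_J}\sigma\otimes\cV)$ is finite for all $i$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:negligible}]
This module is cofinitely generated, so we need only show that a power of $p$ kills it. By Mackey's formula, Shapiro's lemma, and Hochschild--Serre, it suffices to prove the same for $H^*(R,A\otimes\cV)$. Here $R=\cK\cap N$ for a conjugate $N$ of $\Nb_J$, and $A$ is a torsion module with trivial action.

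A finite free resolution of $\ZZ_p$ over $\ZZ_p[[R]]$ gives a finite complex $C$ of finite free $\cO$-modules which computes $H^*(R,\cV)$, and $C\otimes A$ computes $H^*(R,A\otimes\cV)$. By Lazard's comparison theorem \cite[V.2.4.10]{Laz},
$$H^*(C[1/p])=\big(H^*(\Lie N,\cV_0[1/p])\otimes\tau\big)^R.$$
The connected algebraic group $\mathrm{Res}_{F/\QQ_p}N$ acts trivially on its Lie algebra cohomology, while $\tau|_R\neq1$. So $C[1/p]$ is exact, and a power of $p$ is null-homotopic on $C$.
\end{proof}

\subsection{Detection of supercuspidal subquotients}

\begin{thm}\label{thm:local}
Let $\Gt$ be a basic cover of $G\not\cong SL_2(\QQ_p)$, and let $\chi:Z'\to\cO^\times$ be a nontrivial character. Let $X$ be a complex in $\cC_\emptyset$ with admissible cohomology, on which $Z'$ acts by $\chi$. Suppose that $H^i(\cK,X\otimes\cV)$ is infinite for some $i$ and some cuspidal lattice $\cV$. Then some $H^j(X)$ has an irreducible subquotient which is cuspidal and supercuspidal.
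\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We work in the direct factor of $\cC_\emptyset$ on which $Z'$ acts by $\chi$. The character $\chi$ remains nontrivial modulo $\varpi$. By \S\ref{subsec:basic}, no root group acts trivially on an irreducible object. So by Proposition \ref{prop:criterion}, every irreducible admissible cuspidal object is supercuspidal. If $\sigma$ is admissible and $J\neq\emptyset$, then no such object is a subquotient of $\Ind_{\Pb_J}\sigma$, as one sees by filtering $\sigma$ by the $\sigma[\varpi^e]$.

Suppose that the cohomology of $X$ has no cuspidal irreducible subquotient, and let $\cI$ be an injective resolution of $X$. The quotient $D\cI/\cI$ is filtered by complexes whose cohomology groups are of the form $\Ind_{\Pb_J}\sigma$, with $\sigma$ admissible and $J\neq\emptyset$. Hence the cohomology of $D\cI$ again has no cuspidal irreducible subquotient. By Lemma \ref{lem:negligible}, $H^i(\cK,D\cI\otimes\cV)$ is again infinite. We may therefore replace $X$ by $D\cI$. By Corollary \ref{cor:gain}, after finitely many such replacements we have $b(X)\geq i$.

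Let $H^c(X)$ be the lowest nonzero cohomology group. It has an irreducible subrepresentation, which is not cuspidal. So $\cH^c(N_I,X)=H^c(X)^{(N_I)}\neq0$ for some $I\neq\emptyset$. It follows that $c\geq b(X)+|I|>i$. But then $H^i(\cK,X\otimes\cV)=0$, a contradiction.
\end{proof}

\section{Cuspidal cohomology over CM fields}\label{sec:cusp}

Let $K/K^+$ be a CM extension, with conjugation $\gamma\mapsto\bar\gamma$. Let $\bH$ be a simply connected semisimple $K^+$-group which is split at every real place. Put $H_\infty^+=\bH(K^+\otimes\RR)$ and $H_\infty=\bH(K\otimes\RR)$. A CM type identifies $H_\infty$ with the complexification of the split real group $H_\infty^+$. Choose maximal compact subgroups $C^+\subset C$ of $H_\infty^+\subset H_\infty$, with $C$ stable under conjugation.

Fix a Borel subgroup $B_\infty\subset H_\infty$ defined over $\RR$. Let $d$ be the number of positive roots and $\rho$ half their sum. For a dominant weight $\nu$, let $V_\nu$ be the holomorphic representation of highest weight $\nu$. Give it a $C$-invariant inner product which is real on real vectors, and fix a real unit highest weight vector $e_\nu$.

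\subsection{An integrable function on $H_\infty^+\backslash H_\infty$}
The function below is a Flensted-Jensen function \cite{FJ}. In our case the properties we need can be checked directly.

\begin{lem}\label{lem:fj}
Let $m$ be a sufficiently large integer, and put $\nu=(4m+2)\rho$ and $V=V_{2m\rho}\otimes\overline{V_{2m\rho}}$. There is a smooth function $\Psi:H_\infty^+\backslash H_\infty\to V_\nu$ such that
\begin{enumerate}
\item $\Psi(gc)=c^{-1}\Psi(g)$ for $c\in C$, and $\Psi$ has the infinitesimal character of $V$;
\item $\Psi(1)\neq0$;
\item $\Psi$ is integrable on $H_\infty^+\backslash H_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:fj}]
Define
$$f(g)=\|g^{-1}e_\rho\|^{-4m-4}\,g^{-1}e_\nu,\qquad\Psi(g)=\int_{C^+}f(cg)\,dc.$$
For $b\in B_\infty$, write $be_\rho=\xi e_\rho$. Then
$$f(bg)=|\xi|^2(\bar\xi/\xi)^{2m+1}f(g).$$
For real $b$ this factor is the modulus character of $B_\infty\cap H_\infty^+$. Integration over $C^+$ is an $H_\infty^+$-invariant functional on functions which transform in this way. So $\Psi$ is left $H_\infty^+$-invariant.

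(1) The equivariance is clear. On $B_\infty$ the factor $|\xi|^2$ is the square root of the modulus character. So the components of $f$ lie in a principal series with infinitesimal character $(-(2m+1)\rho,(2m+1)\rho)$. As $-\rho$ is conjugate to $\rho$, this is the infinitesimal character of $V$.

(2) Embed $V_\nu$ in $V_{\nu/2}\otimes V_{\nu/2}$ by $e_\nu\mapsto e_{\nu/2}\otimes e_{\nu/2}$. The bilinear form extending the inner product on real vectors takes the value $1$ on $c^{-1}e_\nu$ for every $c\in C^+$. Hence it is nonzero on $\Psi(1)$.

(3) We have the decomposition $H_\infty=H_\infty^+\exp(i\Lie C^+)\,C$. In $H_\infty^+\backslash H_\infty$, the volume of the set of $\exp(iY)c$ with $|Y|\leq t$ grows at most exponentially in $t$ \cite[\S2]{FJ}.

Let $y=\exp(iY)$ with $Y\in\Lie C^+$. The group $\exp(\RR Y)$ commutes with $y$ and lies in $H_\infty^+\cap C$, so it fixes $\Psi(y)$. As $V_\nu$ is holomorphic, $y$ also fixes $\Psi(y)$. Therefore
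$$\Psi(y)=y\Psi(y)=\int_{C^+}\|y^{-1}c^{-1}e_\rho\|^{-4m-4}\,c^{-1}e_\nu\,dc.$$
The unit vector $e=c^{-1}e_\rho$ is real, and $Y$ acts by a real skew-symmetric operator. By Jensen's inequality,
$$\|y^{-1}e\|^2=\sum_{j\geq0}\frac{4^j}{(2j)!}\langle(-Y^2)^je,e\rangle\geq\cosh(2\|Ye\|).$$
Since $H_\infty^+$ is split, $\Lie C^+\cap\Lie B_\infty=0$. Hence $Ye\neq0$ for $Y\neq0$. By compactness $\|Ye\|\geq\delta|Y|$, with $\delta>0$ independent of $c$, $Y$, and $m$. Normalizing $C^+$ to have volume one, we get $\|\Psi(y)\|\leq\cosh(2\delta|Y|)^{-2m-2}$. This is integrable for large $m$.
\end{proof}

\subsection{Poincar\'e series}
Fix $m$, $\nu$, and $V$ as in Lemma \ref{lem:fj}. Note that $V$ is self-dual and trivial on the center. Fix also a faithful $K^+$-representation of $\bH$, by which we define congruence conditions.

\begin{thm}\label{thm:cusp}
Let $\Gamma\subset\bH(K)$ be an arithmetic subgroup and $\ell$ a prime. Let $\Gamma_r$ consist of the elements of $\Gamma$ congruent to $1$ modulo $\ell^r$. Let $\theta:\Gamma\to\CC^\times$ be a character of finite order such that
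\begin{enumerate}
\item $\theta$ is trivial on $\Gamma^+=\Gamma\cap\bH(K^+)$;
\item $\theta$ is nontrivial on $\Gamma_r\cap\mathbf N(K)$, for every $r$ and the unipotent radical $\mathbf N$ of every proper parabolic $K$-subgroup.
\end{enumerate}
Then for large $r$, the group $H^d(\Gamma_r,V\otimes\theta)$ contains a nonzero cuspidal class.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Put
$$\Phi_r(g)=\sum_{\gamma\in(\Gamma^+\cap\Gamma_r)\backslash\Gamma_r}\theta(\gamma)^{-1}\Psi(\gamma g).$$
The function $\Psi$ is finite under $C$ and under the center of the enveloping algebra. By a theorem of Harish-Chandra \cite[Theorem 1]{HC}, $\Psi=\Psi*\phi$ for some $\phi\in C_c^\infty(H_\infty)$. So for a fixed compact set $\Omega$,
$$\sum_{\gamma\in\Gamma^+\backslash\Gamma}\|\Psi(\gamma g)\|\ll\#(\Gamma\cap g\Omega g^{-1})\int_{\Gamma^+\backslash H_\infty}\|\Psi\|.$$
The integral is finite by Lemma \ref{lem:fj} (3), because $\Gamma^+$ is a lattice in $H_\infty^+$. The first factor grows at most polynomially in $g$. Thus the series converges absolutely, and $\Phi_r=\Phi_r*\phi$ is an automorphic form for $\Gamma'=\Gamma_r\cap\ker\theta$. It satisfies $\Phi_r(\gamma g)=\theta(\gamma)\Phi_r(g)$ for $\gamma\in\Gamma_r$.

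If a coset $\Gamma^+\gamma$ meets every $\Gamma_r$, then $\bar\gamma^{-1}\gamma\equiv1\pmod{\ell^r}$ for all $r$, and so $\gamma\in\Gamma^+$. The index sets of our sums therefore decrease to the trivial coset, and $\Phi_r(1)\to\Psi(1)\neq0$. Fix a large $r$.

The constant term of $\Phi_r$ along $\mathbf N$ is left invariant under $\mathbf N(K\otimes\RR)$. It also transforms by $\theta$ under $\Gamma_r\cap\mathbf N(K)$, so it vanishes by (2). Hence the components of $\Phi_r$ generate a unitary $(\mathfrak h,C)$-module $\mathcal A$ of cusp forms, where $\mathfrak h=\Lie H_\infty$. It contains the self-dual $C$-type $V_\nu$ and has the infinitesimal character of $V$. By Kuga's lemma \cite[II, \S\S2--3]{BW},
$$H^d(\mathfrak h,C;\mathcal A\otimes V)=\Hom_C\big(\textstyle\bigwedge^d(\mathfrak h/\Lie C),\mathcal A\otimes V\big).$$
Now $\mathfrak h/\Lie C$ is the adjoint representation of $C$, so its $d$-th exterior power contains $V_{2\rho}$. Also $V|_C\cong V_{2m\rho}\otimes V_{2m\rho}$. Since $V_\nu$ occurs in $V_{2\rho}\otimes V_{2m\rho}\otimes V_{2m\rho}$, the displayed space is nonzero.

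By Borel's theorem \cite[Corollary 5.5]{Bor}, the relative Lie algebra cohomology of the cusp forms for an arithmetic group $\Gamma'$ injects into $H^*(\Gamma',V)$. Taking the isotypic component for $\Gamma_r/\Gamma'$ gives the theorem.
\end{proof}

\section{Completed cohomology of metaplectic groups}\label{sec:completed}

In this section $\Gt$ is a basic cover, with kernel $\mu=\mu_n(F)$.

\subsection{Globalization}
By Krasner's lemma and weak approximation, $F$ contains a dense totally real number field. Adjoin to it $\mu_n(F)$ and a square root, in $\QQ_p$, of a negative integer. This gives a CM field $K\subset F$ whose maximal totally real subfield $K^+$ is dense in $F$. Let $v$ be the resulting place of $K$. Then $K_v=F$ and $\bar v\neq v$.

By a theorem of Borel and Harder \cite[Theorem B]{BH}, forms of a simply connected absolutely almost simple group can be prescribed at finitely many places. So there is a $K^+$-group $\bH$ with $\bH_F\cong\bG$ which is split at every real place.

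We recall the adelic cover from \cite[\S10]{BD}. For each field $K'\supset K^+$, the canonical extension gives a central extension $\mathcal E(K')$ of $\bH(K')$ by $K_2(K')$, functorial in $K'$. For a finite place $u$ of $K$, let $\widetilde H_u$ be the push-out of $\mathcal E(K_u)$ by the Hilbert symbol $(\cdot,\cdot)_u$ of degree $n$. Then $\widetilde H_v=\Gt$. For almost all $u$ there is a canonical splitting $s_u$ over the group of integral points $\cK_u$. At the remaining places choose a compact open subgroup $\cK_u$ with a continuous splitting $s_u$, taking $\cK_v$ to be pro-$p$.

Let $\Sigma$ be the group of $\gamma\in\bH(K)$ lying in $\cK_u$ for all $u\neq v$. If $e\in\mathcal E(K)$ lifts $\gamma\in\Sigma$, then for $u\neq v$ its image in $\widetilde H_u$ is $e_u=\zeta_us_u(\gamma)$, with $\zeta_u\in\mu$ almost always trivial. Put
$$s(\gamma)=e_v\prod_{u\neq v}\zeta_u\in\Gt.$$
Since $K$ is totally imaginary, Hilbert reciprocity shows that this does not depend on $e$. Thus $s:\Sigma\to\Gt$ is a homomorphism lifting the inclusion $\Sigma\subset G$. For $\gamma\in\Sigma\cap\cK_v$, the ratio $s(\gamma)s_v(\gamma)^{-1}$ is the Kubota symbol of $\gamma$.

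\subsection{The Kubota symbol over the real subfield}
For $n=2$ the local splitting in the following proof is familiar; see \cite{Pat}.

\begin{lem}\label{lem:kubota}
After shrinking finitely many $\cK_u$, we have $s(\gamma)=s_v(\gamma)$ for every $\gamma\in\Sigma\cap\cK_v\cap\bH(K^+)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:kubota}]
Let $x$ be a finite place of $K^+$ and let $a,b\in(K_x^+)^\times$. We claim that $\prod_{u|x}(a,b)_u=1$. Let $\{a,b\}\in H^2(K_x^+,\mu_n^{\otimes2})$ be the Galois symbol, and let $\eta\in H^0(K,\mu_n^{\otimes-1})$ be an isomorphism $\mu_n\to\ZZ/n$. Up to a sign convention, the projection formula gives
$$\sum_{u|x}\eta\big((a,b)_u\big)=\sum_{u|x}\mathrm{inv}_u(\{a,b\}\cup\eta)=\mathrm{inv}_x\big(\{a,b\}\cup\mathrm{cor}_{K/K^+}\eta\big).$$
Complex conjugation acts on $\mu_n^{\otimes-1}$ by $-1$. So $\mathrm{cor}_{K/K^+}\eta=0$, which proves the claim.

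Let $\cK_x^+=\bH(K_x^+)\cap\prod_{u|x}\cK_u$. For $h\in\cK_x^+$ choose a lift $e\in\mathcal E(K_x^+)$, and put
$$\kappa_x(h)=\prod_{u|x}e_us_u(h)^{-1}\in\mu.$$
By the claim, $\kappa_x$ is a well-defined homomorphism. For almost all $x$, the group $\cK_x^+$ is generated by its pro-$\ell$ subgroups, where $\ell\nmid n$ is the residue characteristic; here we use that $\bH$ is simply connected. For these $x$ we have $\kappa_x=1$. For any $x$, the map $\kappa_x$ kills $n$-th powers and hence an open subgroup. So after shrinking finitely many $\cK_u$, all $\kappa_x$ are trivial. Computing $s(\gamma)$ with a lift in $\mathcal E(K^+)$ gives $s(\gamma)s_v(\gamma)^{-1}=\prod_x\kappa_x(\gamma)=1$.
\end{proof}

The conclusion of the lemma persists when the $\cK_u$ are shrunk further.

\subsection{Nonvanishing of completed cohomology}

\begin{prop}\label{prop:global}
Let $\chi:Z'\to\cO^\times$ be a character. After enlarging $L$, there is a complex $X$ in $\cC_\emptyset$ with admissible cohomology, on which $Z'$ acts by $\chi$, and a cuspidal lattice $\cV$ such that $H^d(\cK,X\otimes\cV)$ is infinite.
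\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Choose the $\cK_u$ as in Lemma \ref{lem:kubota}. By Lemma \ref{lem:types} we may shrink further so that $\cK_v=\cK$ carries a cuspidal character $\tau$, and $\cK_{\bar v}$ is the complex conjugate of $\cK$. Then $\bar\gamma\in\cK$ for every $\gamma\in\Sigma$. Fix an isomorphism $\overline L\cong\CC$.

The group $\Gamma=s^{-1}(Z'\cK)$ is arithmetic. For $\gamma\in\Gamma$ write $s(\gamma)=zc$ with $z\in Z'$ and $c\in\cK$, and define
$$\theta(\gamma)=\chi(z)^{-1}\tau(c)\,\tau(\bar\gamma)^{-1}.$$
We check the hypotheses of Theorem \ref{thm:cusp}, for a prime $\ell\neq p$. If $\gamma\in\Gamma\cap\bH(K^+)$, then $\gamma=\bar\gamma\in\cK$. Lemma \ref{lem:kubota} gives $z=1$ and $c=\gamma$, so $\theta(\gamma)=1$. Next, strong approximation for $\mathbf N$ gives $\gamma\in\Gamma_r\cap\mathbf N(K)\cap\cK$ with $\tau(\gamma)\neq1$ and $\tau(\bar\gamma)=1$. As $\tau$ has $p$-power order and $\chi$ has order prime to $p$, we get $\theta(\gamma)\neq1$. Replacing $\Gamma$ by $\Gamma_r$ amounts to shrinking the $\cK_u$ with $u|\ell$. We may therefore assume that
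\begin{equation}\label{eqn:nonzero}
H^d(\Gamma,V\otimes\theta)\neq0.
\end{equation}

The representation $V$ is a tensor product indexed by the embeddings of $K$. For large $L$ it has a model $V_v\otimes_LV^v$. Here $V_v$ is an algebraic representation of $\mathrm{Res}_{F/\QQ_p}\bG$, trivial on the center, and $V^v$ is a continuous representation of the product of the $\bH(K_u)$ with $u|p$, $u\neq v$. Choose a $\cK$-stable lattice $\cV_0\subset V_v$ and a $\Sigma$-stable lattice $\cV^v\subset V^v$. Put $\cV=\cV_0\otimes\tau$. Let $A$ be the $\Sigma$-module $V^v/\cV^v$ twisted by $\gamma\mapsto\tau(\bar\gamma)^{-1}$.

Let $\mathcal F$ be the module of all functions $f:\Gt\to A$ such that $f(gz)=\chi(z)f(g)$ for $z\in Z'$. The group $\Gt$ acts by right translation, and $\Sigma$ acts by $(\gamma f)(g)=\gamma\cdot f(s(\gamma)^{-1}g)$. Let $X\subset C^\bullet(\Sigma,\mathcal F)$ be the subcomplex of those cochains which are killed by a power of $\varpi$ and fixed by an open subgroup of $\Gt$. This is a torsion version of the completed cohomology of \cite{HL}.

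As a representation of $\cK$, each term of $X$ is the module of locally constant functions from $\cK$ to a torsion module. So the terms of $X\otimes\cV$ are acyclic, and
$$H^i(\cK,X\otimes\cV)=\varinjlim_eH^i\big(\Sigma,(\mathcal F[\varpi^e]\otimes\cV)^{\cK}\big).$$
By strong approximation $\Gt=s(\Sigma)Z'\cK$. So evaluation at $1$ exhibits the coefficient module on the right as coinduced from $\Gamma$. Arithmetic groups are of type $FP_\infty$ \cite{BS}, so their cohomology commutes with direct limits. Shapiro's lemma now gives
$$H^i(\cK,X\otimes\cV)=H^i\big(\Gamma,\cV_0\otimes\cV^v\otimes\theta\otimes L/\cO\big).$$
This module is cofinitely generated, of corank $\dim_{\CC}H^i(\Gamma,V\otimes\theta)$. By (\ref{eqn:nonzero}) it is infinite for $i=d$. The same calculation with $\cO$ in place of $\cV$ shows that every $H^i(\cK,X)$ is cofinitely generated. Hence $X$ has admissible cohomology.
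\end{proof}

\section{Proof of the existence theorem}\label{sec:proof}

\subsection{Basic covers}

\begin{prop}\label{prop:basic}
Let $\Gt$ be a basic cover and let $\chi:Z\to k^\times$ be a character. After enlarging $k$, there is a nonzero admissible cuspidal $k$-representation $\pi$ of $\Gt$ with central character $\chi$ and with $\pi^{\Gt}=0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
If $\chi\neq1$ the last condition is automatic. We distinguish three cases.

(1) \textit{$\chi\neq1$ and $G\not\cong SL_2(\QQ_p)$.} Apply Proposition \ref{prop:global} and Theorem \ref{thm:local} to the Teichm\"uller lift of $\chi|_{Z'}$. We get an irreducible admissible cuspidal representation on which $Z'$ acts by $\chi$. The $p$-part of $Z$ acts trivially on it and lies in $\ker\chi$, so its central character is $\chi$.

(2) \textit{$\chi=1$.} By \cite[Theorem A]{HKV}, the group $\bG^{\mathrm{ad}}(F)$ has an irreducible admissible $k$-representation $\pi$ which is not a subquotient of any proper parabolic induction of an irreducible admissible representation. If $\pi$ were not cuspidal, then by Corollary \ref{cor:ord} some $\Ord_{\{\alpha\}}\pi$ would contain an irreducible admissible $\sigma$, and $\pi$ would be a quotient of the induction of $\sigma$. If $\pi^G$ were nonzero, then $\pi$ would factor through the finite cokernel of $G\to\bG^{\mathrm{ad}}(F)$. It would then embed in the induction of an irreducible quotient of its restriction to a minimal Levi subgroup. So the pullback of $\pi$ to $\Gt$ has the required properties.

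(3) \textit{$\chi\neq1$ and $G=SL_2(\QQ_p)$.} Write $u(x)\in N$ and $\bar u(x)\in\Nb$ for the upper and lower unipotent matrices. Let $s_0$ and $s_1$ be lifts of
$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&-p^{-1}\\p&0\end{pmatrix}.$$
Let $\mathcal B$ be the standard Iwahori subgroup, $\mathcal B^+$ its pro-$p$ radical, and $\cK_i$ the maximal compact subgroup generated by $\mathcal B$ and the image of $s_i$. Then $\Gt$ is the amalgam of $\widetilde\cK_0$ and $\widetilde\cK_1$ along $\widetilde{\mathcal B}$. The tame cover splits over each $\cK_i$ \cite[10.7]{BD}.

Extend $\chi$ to a character $\eta$ of $\widetilde{\mathcal B}/\mathcal B^+$, which is abelian of order prime to $p$. Choose representations $V_i=\mathrm{Sym}^{r_i}k^2\otimes\chi|_\mu$ of $\widetilde\cK_i$ whose $\mathcal B^+$-fixed lines $kv_i$ have character $\eta$. This determines each $r_i$ modulo $p-1$, so we may take $1\leq r_0\leq p-1$ and $0\leq r_1\leq p-2$. Then
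\begin{equation}\label{eqn:rankone}
v_0\in(u(1)-1)V_0,\qquad\sum_{t=0}^{p-1}\bar u(pt)s_1v_1=0.
\end{equation}

Embed $V_i$ in $\Ind_Z^{\widetilde\cK_i}\chi$. Both inductions restrict to $\widetilde{\mathcal B}$ as the injective representation $(\Ind_Z^{\widetilde{\mathcal B}}\chi)^{p+1}$. An isomorphism of their socles which sends $v_0$ to $v_1$ therefore extends to an isomorphism of $\widetilde{\mathcal B}$-representations. Gluing along it gives an admissible representation of $\Gt$ containing the vector $v=v_0=v_1$. Let $\pi$ be an irreducible quotient of the subrepresentation generated by $v$, and write $v$ also for its nonzero image in $\pi$.

Put $X=u(\ZZ_p)$. By (\ref{eqn:rankone}),
$$T_{s_0s_1}v=\sum_{a=0}^{p-1}u(a)s_0\sum_{t=0}^{p-1}\bar u(pt)s_1v=0.$$
So the class of $v\in\pi^X$ in $\pi^{(N)}$ is zero.

Suppose that $\pi$ is not cuspidal. Then $\sigma=\Ord_\Delta\pi$ is nonzero and admissible, and the counit $e:\Ind_{\Bb}\sigma\to\pi$ is surjective. By Lemma \ref{lem:cells} (1), $e$ is injective on the subspace $\Pi^0=C_c^\infty(N,k)\otimes\sigma$ of functions vanishing at $s_0$. Hence it is also injective on $s_0\Pi^0$, the functions vanishing at $1$.

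Since $N$ acts trivially on $(\Ind_{\Bb}\sigma)/\Pi^0$, the first relation in (\ref{eqn:rankone}) gives $v=e(f)$ with $f\in\Pi^0$. This $f$ is fixed by $X$. For $\bar u\in\bar u(p\ZZ_p)$, the function $\bar uf-f$ lies in $\ker e$ and vanishes at $1$, so it is zero. Therefore $f$ vanishes over $\Bb s_0\bar u(p\ZZ_p)$, which is the complement of $\Bb X$. Thus $f=1_X\otimes\varphi$ with $0\neq\varphi\in\sigma$. By Corollary \ref{cor:ord}, the class of $v=\varphi(1_X)$ in $\pi^{(N)}$ is nonzero. This contradiction shows that $\pi$ is cuspidal.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:main}
Let $\bG$ be a connected reductive group over a finite extension $F$ of $\QQ_p$, and let $\Gt$ be a topological central extension of $\bG(F)$ by a finite group $\mu$. Let $E$ be a field of characteristic $p$ and $\epsilon:\mu\to E^\times$ a character. Then $\Gt$ has an irreducible, admissible, $\epsilon$-genuine, supercuspidal $E$-representation.
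\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As before we assume that $\epsilon$ is injective. Let $k_0\subset E$ be the finite field generated by its values.

Let $G_1,\dots,G_t$ be the groups of points of the isotropic almost $F$-simple factors of the simply connected cover of the derived group. Each $G_i$ is the group of points of an absolutely almost simple group over a finite extension of $F$. Let $\widehat G_i$ be its basic cover. The map $G_i\to G$ lifts to $\widehat G_i\to\Gt$. The images of these lifts commute, because the $\widehat G_i$ are perfect. Each image is generated by the unipotent radicals coming from $G_i$, so it is normal in $\Gt$. We obtain a homomorphism $\phi:\prod_i\widehat G_i\to\Gt$; let $G^+$ be its image.

The finite group $\phi^{-1}(\mu)$ is central. Extend the character $\epsilon\circ\phi$ from it to a character $\prod_i\chi_i$ of the center, with values in a finite extension $k$ of $k_0$. Let $\pi_i$ be the representation given by Proposition \ref{prop:basic} for $\chi_i$. Then $\bigotimes_i\pi_i$ descends to an admissible $\epsilon$-genuine representation $\pi^+$ of $G^+\mu$.

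Let $\Lambda$ be generated by the $z_\lambda$, for $\lambda$ in a basis of the cocharacters of the maximal split central torus. It is central and meets $G^+\mu$ trivially. Extend $\pi^+$ to $R=G^+\mu\Lambda$ by letting $\Lambda$ act trivially. The subgroup $R$ is closed and normal. It is cocompact, because central isogenies have finite cokernel on $F$-points and anisotropic groups have compact groups of $F$-points. Hence $\Pi=\ind_R^{\Gt}\pi^+$ is nonzero, admissible, and $\epsilon$-genuine. By normality, $\Pi^{\widehat G_i}=0$ for every $i$.

We claim that $\Pi$ is cuspidal. The unipotent radical of a proper parabolic subgroup is a product $N=\prod_iN_i$ with some $N_i\neq1$. So $(\pi^+)^{(N)}=0$ by Lemma \ref{lem:traces} (1). Let $f\in\Pi^X$, and let $X\subset X_1\subset X_2\subset\cdots$ be compact open subgroups exhausting $N$. Let $f_j$ be the trace of $f$ to $X_j$. Then $f_j(g)$ is the trace of $f(g)$ from $gXg^{-1}$ to $gX_jg^{-1}$, so it vanishes for large $j$. The zero sets of the $f_j$ thus form an increasing open cover of the compact space $R\backslash\Gt$. Hence some $f_j$ is zero, which proves the claim.

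Now regard $\Pi$ as a $k_0$-representation, and let $\pi$ be an irreducible subrepresentation of the admissible representation $\Pi\otimes_{k_0}E$. It is admissible, $\epsilon$-genuine, and cuspidal. If a root group acted trivially on $\pi$, then by \S\ref{subsec:basic} so would some $\widehat G_i$, which is impossible. By Proposition \ref{prop:criterion}, $\pi$ is supercuspidal.
\end{proof}

\begin{rem}
The proof does not control the weights of the representations that it produces. In the notation of \cite{Pes}, it shows that some supersingular cokernel module $\pi(\vec r,0)$ has an irreducible admissible quotient, but not that each one does. Also, the hypothesis that $F$ has characteristic zero is used throughout, in particular in Lemma \ref{lem:traces} (4) and in the permanence properties of admissibility.
\end{rem}

\end{document}
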